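# Uniqueness and non-uniqueness for phaseless inverse scattering at fixed energy in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a real potential in the three-dimensional Schrödinger equation from its differential cross section at one energy, without background scatterers. We prove that every bounded compactly supported central potential is determined, up to translation, among all bounded compactly supported potentials. We also obtain uniqueness for even axially symmetric potentials. On the other hand, we show that uniqueness fails for potentials decaying faster than every exponential, although the complete amplitude determines such potentials. For central potentials of size $O(\exp(-|x|^\beta))$, uniqueness holds if $\beta>2$ and fails if $\beta<4/3$.

## 1. Introduction

Our subject is the equation
$$-\Delta\psi+v(x)\psi=E\psi,\qquad x\in\mathbb R^3,\tag{1.1}$$
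at one fixed energy $E>0$. The potential satisfies one of the assumptions
$$v\in L^\infty(\mathbb R^3)\ \text{ is real-valued and compactly supported},\tag{1.2}$$
$$v\ \text{ is real-valued},\qquad |v(x)|\le C e^{-|x|^\beta},\quad \beta\ge1.\tag{1.3}$$
The scattering amplitude $f=f_v(k,l)$, $k,l\in\mathbb S^2$, is defined through the solutions of (1.1) with the asymptotics
$$\psi^+(x,k)=e^{i\sqrt E\,kx}+\frac{e^{i\sqrt E|x|}}{|x|}\,f\Big(k,\frac x{|x|}\Big)+o(|x|^{-1}).\tag{1.4}$$
The quantity observed in experiments is the differential cross section $|f|^2$. It does not change under translations of $v$, because
$$f_{v(\cdot-y)}(k,l)=e^{i\sqrt E(k-l)y}f_v(k,l).\tag{1.5}$$
This leads to two problems.

**Problem 1.1.** Find $v$ from $f$ at fixed $E$.

**Problem 1.2.** Find $v$, up to translation, from $|f|^2$ at fixed $E$.

Novikov proved uniqueness for Problem 1.1, under (1.2) in [N1] and for exponentially decaying potentials in [N2]. For slowly decaying potentials even Problem 1.1 has many solutions; see [ChS].

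Much less is known about Problem 1.2. The uniqueness theorems of [N3] use two known background scatterers and infinitely many energies. Those of [K] use near-field data and an interval of energies. At fixed energy, [XZZ] and [ZG] use superpositions of incident waves or a reference ball. In [Ni] central potentials are recovered in the classically accessible region from the semiclassical limit of the cross section.

For central potentials, Problem 1.2 is the classical problem of phase shift analysis; see [Ne], [M], [Cr], [IM], [BB] and Chapter X of [ChS]. These works recover $f$ from $|f|$ by means of unitarity. They do so at best up to the substitution
$$f\mapsto-\bar f,\tag{1.6}$$
which reverses the signs of all phase shifts and preserves unitarity. It remains to decide whether $f$ and $-\bar f$ can both be amplitudes of rapidly decaying potentials.

We obtain the following results.

First, we prove uniqueness for Problem 1.2 for all central potentials satisfying (1.2), with no symmetry required of the competing potential. The same proof covers even axially symmetric potentials, for which (1.1) does not reduce to ordinary differential equations; see Theorem 2.1. No smoothness, sign or smallness condition is imposed.

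Second, we prove that the phaseless analogue of the theorem of [N2] is false. For every $\beta<4/3$ there are two different central potentials satisfying (1.3) with the same cross section; see Theorem 2.2. This is impossible for $\beta>2$; see Theorem 2.3.

In addition, we show that no potential satisfying (1.2) admits a non-trivial deformation preserving its cross section; see Proposition 2.1.

In comparison with [N3], we use one energy and no background, at the price of symmetry assumptions. To our knowledge, Theorem 2.2 is the first three-dimensional counterexample for Problem 1.2 in a class where Problem 1.1 is uniquely solvable.

Two of our tools are borrowed. The idea that unitarity halves the order of the imaginary part of an entire amplitude is due to Itzykson and Martin [IM], and for central potentials Lemma 4.1 is essentially their argument. Complex angular momentum goes back to Regge [R]; for its use in Problem 1.1 see [L], [DN]. The new point is that (1.6) leads to an interpolation problem for a product of two scattering coefficients, posed halfway between the physical angular momenta. Its solvability depends on the decay of the potentials.

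## 2. Main statements

*2.1. Notations and known facts.* We use cylindrical coordinates $\rho,\varphi,x_3$. A potential is *central* if it depends only on $|x|$, *axially symmetric* if it depends only on $\rho,x_3$, and *even* if $v(-x)=v(x)$. We write $\mathcal B_R=\{|x|<R\}$, $e_k(x)=e^{ikx}$ and $\langle u,u'\rangle=\int uu'\,dx$. For a complex number $\nu$ we always put $\xi=\operatorname{Re}\nu$. Constants $C$ may change from line to line.

By scaling, we take $E=1$ in all proofs. A *free solution* is a solution of $\Delta w+w=0$.

Let $G^\pm$ have the kernel $-e^{\pm i|x-x'|}/(4\pi|x-x'|)$, and let $v$ satisfy (1.2) with support in $\mathcal B_R$. The operators $T^\pm=v(I-G^\pm v)^{-1}$ are bounded on $L^2(\mathcal B_R)$, symmetric for $\langle\cdot,\cdot\rangle$, and complex conjugate to each other. We have
$$f(k,l)=-(4\pi)^{-1}\langle T^+e_k,e_{-l}\rangle.\tag{2.1}$$
For either sign, solutions $u\in L^2(\mathcal B_{2R})$ of (1.1) correspond bijectively to free solutions $w\in L^2(\mathcal B_{2R})$ by
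$$w=u-G^\pm vu,\qquad vu=T^\pm w.\tag{2.2}$$
Under (1.2) or (1.3), reciprocity and unitarity read
$$f(k,l)=f(-l,-k),\qquad f(k,l)-\overline{f(l,k)}=\frac i{2\pi}\int_{\mathbb S^2}f(k,n)\overline{f(l,n)}\,dn.\tag{2.3}$$
We also use the following result.

**Theorem A** ([N1], [N2]). *Two potentials satisfying (1.2) or (1.3) coincide if their amplitudes coincide at one energy.*

*2.2. Results for compactly supported potentials.*

**Theorem 2.1.** *Let $v,\tilde v$ satisfy (1.2), and let $|f_v|=|f_{\tilde v}|$ at some $E>0$.*

*(A) If $v$ is central, then $\tilde v=v(\cdot-y)$ for some $y\in\mathbb R^3$.*

*(B) If $v$ is axially symmetric and both $v,\tilde v$ are even, then $\tilde v=v$.*

Theorem 2.1 is proved in Section 4.

**Proposition 2.1.** *Let $v_t$, $0\le t\le1$, satisfy (1.2), be supported in a fixed ball, and depend continuously on $t$ in $L^2$. If $|f_{v_t}|$ at some $E>0$ is independent of $t$, then every $v_t$ is a translate of $v_0$.*

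Proposition 2.1 is proved in Section 3.

*2.3. Results for rapidly decaying potentials.*

**Theorem 2.2.** *Let $E>0$, $1\le\beta<4/3$ and $\varepsilon>0$. There are real continuous central potentials $v_+,v_-$, not translates of each other, such that*
$$|v_\pm(x)|\le\varepsilon e^{-|x|^\beta},\qquad f_{v_-}=-\overline{f_{v_+}}\quad\text{at energy }E.$$
*In particular, their cross sections at energy $E$ coincide.*

Theorem 2.2 is proved in Section 5.

**Theorem 2.3.** *Let $v_1,v_2$ be central and satisfy (1.3) with $\beta>2$. If $|f_{v_1}|=|f_{v_2}|$ at some $E>0$, then $v_1=v_2$.*

Theorem 2.3 is proved in Section 6.

**Remark 2.1.** We do not settle the range $4/3\le\beta\le2$. We also do not settle global uniqueness for general compactly supported potentials without symmetry; for these we prove only Proposition 2.1.

## 3. Proof of Proposition 2.1

Put $f_t=f_{v_t}$. By Theorem A we may assume $f_0\not\equiv0$.

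By (2.1), $f_t$ is holomorphic on $\Sigma\times\Sigma$, where $\Sigma=\{k\in\mathbb C^3:k^2=1\}$, and $|f_t|\le Ce^{R(|k|+|l|)}$. It depends continuously on $t$, locally uniformly in $k,l$, since $G^+v_t$ is norm continuous on $L^\infty(\mathcal B_R)$.

The holomorphic function $f_t(k,l)\overline{f_t(\bar k,\bar l)}$ is independent of $t$. Let $Z$ be its zero set. Apply Hurwitz's theorem on small discs transversal to $Z$ at its regular points. It follows that the multiplicity of $f_t$ along each component of $Z$ is independent of $t$. Since $\Sigma$ is simply connected, $f_t=e^gf_0$ with $g$ holomorphic.

Let $k=k(\zeta)$, $\zeta\in\mathbb C\setminus\{0\}$, be a complexified great circle, with real points at $|\zeta|=1$. Let $l=l(\zeta)$ be another one, or a fixed real point. Suppose that $f_0\not\equiv0$ on this curve.

The mean of $\log|f_t|$ over $|\zeta|=r$ is convex in $\log r$. Together with the upper bound for $f_t$, this shows that the mean of $|\log|f_t||$ is $O(r+1/r)$. The same holds for $f_0$, hence for $\operatorname{Re}g$. So $g$ is a linear combination of $1,\zeta,\zeta^{-1}$ on the curve. By continuity this holds on all such curves, and also with $k$ and $l$ interchanged.

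A function on $\mathbb S^2$ which has degree at most one on every great circle is affine. Indeed, its even part is constant, and the homogeneous extension of its odd part is linear on every plane. Thus $g$ is affine in each of $k,l$. Its bilinear part is zero, because the coefficient of $\zeta^2$ vanishes for every pair of circles and null vectors span $\mathbb C^3$.

Since $|f_t|=|f_0|$ for real $k,l$, reciprocity gives $g=ic+iy(k-l)$ with real $c,y$.

Finally, by (2.3), both $|f_t(k,k)|$ and $\operatorname{Im}f_t(k,k)$ are independent of $t$. By continuity so is $f_t(k,k)$, and it is non-zero for some $k$. Hence $e^{ic}=1$. Now (1.5) and Theorem A complete the proof.

## 4. Proof of Theorem 2.1

*4.1. Preliminaries.* We need the following variant of Carlson's theorem.

**Lemma 4.0.** *Let $\Phi$ be holomorphic for $\xi\ge N\ge1$, with $|\Phi(\nu)|\le C|\nu|^C\xi^{\theta\xi}$ for some $\theta\in(0,2)$. If $|\Phi(\nu_0+n)|^{1/n}\to0$ as $n\to\infty$ for some real $\nu_0>N$, then $\Phi\equiv0$.*

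*Proof.* After division by a power of $\nu$, we may replace $|\nu|^C$ by $|\nu|^{-2}$. Mellin inversion gives $\Phi(\nu)=\int_0^\infty g(t)t^{\nu-1}dt$, with $|g(t)|\le C\xi^{\theta\xi}t^{-\xi}$ for all $\xi\ge N$. Hence $g=O(\exp(-ct^{1/\theta}))$ at infinity for some $c>0$. Therefore
$$\int_0^\infty g(t)t^{\nu_0-1}\cos(z\sqrt t)\,dt=\sum_{n\ge0}(-1)^n\Phi(\nu_0+n)\frac{z^{2n}}{(2n)!}.$$
This entire function has zero exponential type and tends to zero along the real axis. So it vanishes, and $g=0$. ∎

We may assume $\tilde v\ne0$. Translate $\tilde v$ so that the centre of mass of $|\tilde v|$ is at the origin; in case (B) it is already there. Let $\mathcal R$ be any rotation in case (A), or a rotation about the $x_3$-axis in case (B). By Proposition 2.1, $\tilde v\circ\mathcal R$ is a translate of $\tilde v$. Comparison of the centres of mass gives $\tilde v\circ\mathcal R=\tilde v$.

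It therefore suffices to consider two even axially symmetric potentials $v_1,v_2$, supported in $\mathcal B_R$, whose amplitudes satisfy $|f_1|=|f_2|$.

For an axially symmetric $v$ we have, in spherical coordinates,
$$f(k,l)=\sum_{m\in\mathbb Z}f^m(\vartheta,\vartheta')e^{im(\varphi-\varphi')},\qquad f^{-m}=f^m.$$
The $m$-th azimuthal component of $e_k$ contains the factor $J_m(\rho\sin\vartheta)$. So, by (2.1), $f^m$ is entire, and locally uniformly on $\mathbb C^2$
$$|f^m(\vartheta,\vartheta')|\le C^{m+1}/(m!)^2,\qquad m\ge0.\tag{4.1}$$
Let $\mu_m(v)$ be the maximum of $|f^m|$ on $[0,\pi]^2$. Let $\alpha(v)$ be the infimum of all $s>0$ for which $\mu_m(v)=O(m^{-m/s})$. Then $\alpha(v)\le1/2$.

Theorem 2.1 follows from Theorem A and the next three lemmas.

**Lemma 4.1.** *Either $f_2=f_1$, or $f_2=-\bar f_1$, or $\alpha(v_1)=\alpha(v_2)=0$.*

**Lemma 4.2.** *If $\alpha(v)=0$, then $v=0$.*

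**Lemma 4.3.** *If $f_2=-\bar f_1$, then $f_1^m=0$ for all large $m$. In particular, $\alpha(v_1)=0$.*

*4.2. Proof of Lemma 4.1.* Write $f_j=D_j+iH_j$ with real $D_j,H_j$, and put $\alpha=\max_j\alpha(v_j)<1$. Since $v_j$ is even, $f_j(k,l)=f_j(l,k)$. So (2.3) bounds the $m$-th Fourier coefficient of $H_j$ by $\mu_m(v_j)^2$.

Thus, for real $\vartheta,\vartheta'$, the functions $D_j$ and $H_j$ are entire in $z=\cos(\varphi-\varphi')$, of orders at most $\alpha$ and $\alpha/2$, uniformly in the angles. Moreover,
$$(D_1-D_2)(D_1+D_2)=H_2^2-H_1^2.\tag{4.2}$$

If (4.2) vanishes identically, real analyticity gives $D_2=\pm D_1$ and $H_2=\pm H_1$. By (2.3), $H_j(k,k)\ge0$, with equality for all $k$ only if $f_j=0$. Hence $H_2=H_1$, and one of the first two alternatives holds.

Otherwise, there are a point $z_0$ and intervals $I,I'\subset[0,\pi]$ such that (4.2) at $z_0$ is bounded away from zero on $I\times I'$. Let $\alpha/2<s<1$. By Jensen's formula, (4.2) has at most $Cr^s$ zeros in $|z-z_0|<r$, uniformly on $I\times I'$.

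The functions $D_1\pm D_2$ have order less than one, so they are products of genus zero over some of these zeros. Hence $\log|D_1\pm D_2|\le C(1+|z|)^s$. Cauchy's inequalities then give
$$|f_j^m|\le C^mm^{-m/s}\quad\text{on }I\times I',\qquad m\ge1.$$

The harmonic measure of $I$, seen from $[0,\pi]$ in a large disc, tends to one as the radius grows. Apply the two-constants theorem successively in $\vartheta$ and $\vartheta'$, using (4.1). For every $\epsilon>0$ we get $\mu_m(v_j)\le C^mm^{-(1-\epsilon)m/s}$. Thus $\alpha\le\alpha/2$, so $\alpha=0$. ∎

*4.3. Proof of Lemma 4.2.* Here $\|\cdot\|$ is the norm of $L^2(\mathcal B_{2R})$. Expand a free solution $w$ in spherical harmonics, and let $w_L$ be its part of degree at most $L$. The asymptotics of Bessel functions of large order give
$$\|w-w_L\|_{L^2(\mathcal B_R)}\le C2^{-L}\|w\|,\qquad w_L=\int_{\mathbb S^2}e_k\,g(k)\,dk,\qquad \|g\|_{L^2(\mathbb S^2)}\le(CL)^L\|w\|.\tag{4.3}$$

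Let $w'$ be another free solution, containing only azimuthal modes $|m|>M$. By (2.1) and (4.3),
$$|\langle T^+w,w'\rangle|\le C\Big(2^{-L}+(CL)^{2L}\sum_{m>M}\mu_m(v)\Big)\|w\|\|w'\|.$$
Take $L=KM$. Since $\alpha(v)=0$, for every $K\in\mathbb N$
$$|\langle T^+w,w'\rangle|\le C_K2^{-KM}\|w\|\|w'\|.\tag{4.4}$$

Write $x=(x',x_3)$, and fix $p\in\mathbb R^2$, $\omega\in\mathbb S^1$. By [SU], for large $\tau$ equation (1.1) has solutions in $\mathcal B_{2R}$ of the form
$$u=e^{i\tau\omega x'-\tau x_3}(1+r_\tau),\qquad \|r_\tau\|\to0\quad\text{as }\tau\to\infty.$$
Take the free solution $w'=e^{-i(\tau\omega-p)x'+\tau'x_3}$, where $\tau'=(|\tau\omega-p|^2-1)^{1/2}$. Then
$$\langle vu,w'\rangle\to\int v(x)e^{ipx'-(\omega p)x_3}dx.\tag{4.5}$$

Split $w'$ into the modes $|m|>M$ and $|m|\le M$, where $M=[\epsilon\tau]$. By (2.2) and (4.4), the first part contributes at most $C_K2^{-KM}e^{C\tau}$. This tends to zero if $K$ is large.

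For the second part we use
$$\sum_{|m|\le M}J_m(t)^2\le\min\big(1,\,C(M+1)/t\big),$$
which follows from $\sum_mJ_m^2=1$ and $|J_m(t)|\le Ct^{-1/2}$ for $t\ge2|m|$. By the Cauchy–Schwarz inequality, the upper limit of the modulus of its contribution is at most $C\sqrt\epsilon$.

Hence the integral in (4.5) is zero for all $p,\omega$. By analyticity of the Fourier transform, $v=0$. ∎

*4.4. Proof of Lemma 4.3.* Since $v_1$ is even, the hypothesis and (2.1) give
$$\langle(T_1^-+T_2^+)w,w'\rangle=0\tag{4.6}$$
for plane waves. By (4.3) this extends to all free solutions in $L^2(\mathcal B_{2R})$.

Let $u_j$ solve (1.1) with $v=v_j$ in $\mathcal B_{2R}$. Substitute $w=u_1-G^-v_1u_1$ and $w'=u_2-G^+v_2u_2$ into (4.6). With $d=|x-x'|$, where now $x,x'\in\mathbb R^3$, we obtain
$$\int(v_1+v_2)u_1u_2\,dx+\frac1{2\pi}\iint(v_1u_1)(x)\frac{\cos d}{d}(v_2u_2)(x')\,dx\,dx'=0.\tag{4.7}$$
We now continue (4.7) in the azimuthal number.

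*Continuation of the solutions.* Let $N$ be an integer with $N^2\ge8R^2(1+\max_j\|v_j\|_\infty)$. Let $\chi_j$ be smooth axially symmetric functions vanishing near the axis. For $\xi\ge N$, solve
$$(-\Delta+\nu^2\rho^{-2}+v_j-1)U_j=0,\qquad U_j-\chi_j\in H_0^1(\mathcal B_{2R}),\qquad U_j/\rho\in L^2,$$
in the class of axially symmetric functions. The quadratic form of this operator, multiplied by $\bar\nu$, has real part at least
$$\tfrac12\xi\big(\|\nabla U\|^2+|\nu|^2\|U/\rho\|^2\big).$$
By the Lax–Milgram lemma, $U_j(\nu)$ exists, is holomorphic in $\nu$, and has polynomially bounded $L^2$-norm.

For integers $m\ge N$, the functions $U_j(m)e^{\pm im\varphi}$ solve (1.1). As $\chi_j$ varies, they are dense in the space of $H^1$-solutions of mode $\pm m$, since the axis has zero capacity.

*Continuation of the kernel.* Denoting the difference of azimuths by $\varphi$, write for almost all $x,x'\in\mathcal B_R$
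$$d^2=p(1-qe^{i\varphi})(1-qe^{-i\varphi}),\qquad 0<q<1,\quad pq=\rho\rho',\quad p\le C.$$
Put $\Theta(y)=(1-y)(1-q^2y)$ and $\Theta(y)^s=\sum_{n\ge0} c_n(s)y^n$. The integral $\int_0^1\Theta^sy^{\nu-s-1}dy$ has the meromorphic continuation
$$I(\nu,s)=\int_{1/2}^1\Theta^sy^{\nu-s-1}dy+\sum_{n\ge0}c_n(s)\frac{2^{s-\nu-n}}{\nu+n-s}.$$

For $m\ge0$, the $m$-th Fourier coefficient of $d^{2s}$ equals $-\pi^{-1}\sin(\pi s)\,p^sq^mI(m,s)$. For $-1<s<0$ this follows by shrinking the unit circle onto the cut $[0,q]$. For the other $s>-1$ it follows by analyticity. Hence
$$g(\nu)=\frac{q^\nu}\pi\sum_{j\ge0}\frac{p^{j-1/2}}{(2j)!}\,I(\nu,j-\tfrac12)$$
equals, at $\nu=m$, the $m$-th Fourier coefficient of $d^{-1}\cos d$.

Let $\xi\ge1$ and $\operatorname{dist}(\nu,\mathbb Z+\frac12)\ge1/8$. For $j\ge1$ we have $|c_n(j-\frac12)|\le4^j$, so $|I(\nu,j-\frac12)|\le C^j$. The term $j=0$ is bounded by its value at $\nu=0$, which is the mean of $1/d$ over $\varphi$. Thus $g(\nu)$ is the kernel of an operator on $L^2(\mathcal B_R)$ bounded uniformly in such $\nu$.

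At positive half-integers, $g$ has at most simple poles, with residues $h(\nu)/\pi$, where
$$h(\nu)=(\rho\rho')^\nu\sum_{n\ge0}\frac{p^nc_n(\nu+n)}{\Gamma(2\nu+2n+2)}.$$
Expanding $d^{-1}\sin d$ in powers of $-d^2=p\Theta(y)/y$, $y=e^{i\varphi}/q$, we see that $h(m)$ is its $m$-th Fourier coefficient. For $\xi\ge1$ we have
$$|c_n(\nu+n)|\le\frac{(2|\nu|+3n)^n}{n!},\qquad \Big|\frac{\Gamma(2\nu+2n+2)}{\Gamma(2\nu+2)}\Big|\ge\max(2|\nu|,n)^n.$$
Consequently,
$$|\Gamma(2\nu+2)h(\nu)|\le C^\xi.\tag{4.8}$$

*Conclusion.* Put
$$\Phi(\nu)=\int(v_1+v_2)U_1U_2+\frac1{2\pi}\iint v_1U_1\,g(\nu)\,v_2U_2,\qquad P(\nu)=\iint v_1U_1\,h(\nu)\,v_2U_2.$$
By (4.7), $\Phi$ vanishes at the integers $m\ge N$. Therefore $\Phi(\nu)\cot\pi\nu$ is holomorphic for $\xi>N$. By the maximum principle it is polynomially bounded for $\xi\ge N+1$.

At half-integers this function is a fixed non-zero multiple of $P$, which decays faster than every exponential by (4.8). By Lemma 4.0 it vanishes identically. So $P$ vanishes at large half-integers. Applying Lemma 4.0 to $\Gamma(2\nu+2)P(\nu)$, we get $P\equiv0$.

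By density, for $m>N$ and all $H^1$-solutions $u_1,u_2$ of modes $m,-m$,
$$\int_{\mathbb S^2}\langle v_1u_1,e_{-l}\rangle\langle v_2u_2,e_l\rangle\,dl=4\pi\iint v_1u_1\,\frac{\sin d}d\,v_2u_2=0.$$
Let $w$ be the mode $m$ of a plane wave. Choose $u_1,u_2$ with $v_1u_1=T_1^+w$ and $v_2u_2=T_2^+\bar w$. By (4.6), the left-hand side equals $-\int|\langle T_1^+w,e_{-l}\rangle|^2dl$. Thus $f_1^m=0$. ∎

## 5. Proof of Theorem 2.2

It suffices to treat $E=1$ and $1<\beta<4/3$, and to construct potentials bounded by an arbitrarily small multiple of $e^{-r^\beta/2}$, where $r=|x|$. The theorem then follows by scaling, starting from a slightly larger $\beta$.

*5.1. Preliminaries.* Put $\theta=2/\beta\in(3/2,2)$. Fix constants
$$\frac\pi2<\omega<\frac{\pi\theta}3,\qquad \frac12<c_0<c_1<\cos\frac\omega\theta,\qquad \delta=\omega-\frac\pi2.$$
This choice is possible because $\beta<4/3$. Let
$$\Pi=\{\xi>-5/4\},\qquad \Pi'=\{\nu\in\Pi:\operatorname{dist}(\nu,\mathbb Z)\ge1/8\}.$$
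We consider complex-valued, locally absolutely continuous $v=v(r)$, vanishing at infinity, with finite norm
$$\|v\|=\|e^{c_0r^\beta}v'\|_{L^2(0,\infty)}+\sup_{-5/4<\xi<-1}\Big|\int_0^\infty v'(r)r^{2\nu+2}dr\Big|.$$

The radial equation is
$$\phi''+r^{-1}\phi'+(1-\nu^2r^{-2})\phi=v\phi.\tag{5.1}$$
For $\xi>0$, let $\phi_\nu$ be its solution with $\phi_\nu\sim J_\nu$ as $r\to0$. Define $a(\nu),b(\nu)$ by $\phi_\nu=aJ_\nu+bY_\nu+o(r^{-1/2})$ as $r\to\infty$. For real $v$,
$$f=\sum_{\ell\ge0}(2\ell+1)f_\ell P_\ell(kl),\qquad f_\ell=-\frac b{a+ib}\Big|_{\nu=\ell+1/2}.\tag{5.2}$$
Thus two real potentials satisfy $f_{v_-}=-\overline{f_{v_+}}$ if and only if
$$F:=a_+b_-+a_-b_+=0\quad\text{at }\nu=\tfrac12,\tfrac32,\dots\tag{5.3}$$

The functions $a,b$ extend holomorphically to $\nu\in\Pi$ and depend holomorphically on $v$. To see this, put $\kappa^2=1-v(0)$ and use the Volterra equation
$$\phi_\nu(r)=\kappa^{-\nu}J_\nu(\kappa r)+\int_0^r\mathcal G_\nu(r,s)(v(s)-v(0))\phi_\nu(s)s\,ds.$$
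Here $\mathcal G_\nu$ is the Cauchy kernel for the constant potential $v(0)$. It is entire and even in $\nu$, and is locally bounded by $C(r/s)^{|\xi|}(1+\log(r/s))$. Since $v(s)-v(0)=O(s^{1/2})$, the iterations converge for $\nu\in\Pi$. Using $J_{-1}=-J_1$ and $Y_{-1}=-Y_1$, we also obtain
$$a(-1)=\kappa^2a(1),\qquad b(-1)=\kappa^2b(1).\tag{5.4}$$

Introduce
$$A=a+b\cot\pi\nu,\qquad \gamma=\tfrac2\pi4^\nu\Gamma(\nu+1)^2,\qquad b^0=\frac\pi2\int_0^\infty vJ_\nu^2\,r\,dr.$$
The Born term $b^0$ is understood by analytic continuation for $\xi\le-1$. Put $u_\nu=2^\nu\Gamma(\nu+1)J_\nu=r^\nu\mathcal J_\nu$. On $\Pi'$ the Pochhammer symbols satisfy $|(1\pm\nu)_j|\ge8^{-j}j!$. Hence the power series of $\mathcal J_{\pm\nu}$ gives
$$|\mathcal J_{\pm\nu}(r)|+r^{-1}|\mathcal J'_{\pm\nu}(r)|\le Ce^{Cr},\qquad\nu\in\Pi'.\tag{5.5}$$

Finally, let
$$m_c(\xi)=\max_{s\ge1}s^{2\xi}e^{-cs^\beta},\qquad \Omega_c(\nu)=\frac{m_c(\xi)}{|(\nu+1)^2\gamma(\nu)|}.$$
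For $\theta\xi\ge c$ we have $m_c(\xi)=(\theta\xi/ec)^{\theta\xi}$. Let $X_c$ be the Banach space of holomorphic functions $B$ on $\Pi$ with norm $\sup|B|/\Omega_c$. Let $X_c^0$ be the kernel of the functional $\Lambda(B)=B(1)-B(-1)$.

The function $\log m_c$ has a Lipschitz derivative. So on the discs $|\nu-n|\le1/8$, $n\ge-1$, the weight $\Omega_c$ is uniformly comparable to moduli of zero-free holomorphic functions. By the maximum principle, the supremum over $\Pi'$ is an equivalent norm on $X_c$.

*5.2. Inversion of the Born term.*

**Lemma 5.1.** *There is a bounded linear map $B\mapsto v$, defined on $X^0_{c_1}$, such that $b^0=B$. If $B$ is real on the real axis, then $v$ is real.*

*Proof.* Gegenbauer's expansion ([W], §5.5) reads
$$r^{2\nu}=\sum_{j\ge0}d_j(\nu)u_{\nu+j}(r)^2,\qquad d_0=1,\quad d_j=\frac{(2\nu+2j)(2\nu+1)_{j-1}}{4^jj!\,((\nu+1)_j)^2}.$$
For $\nu\in\Pi$ with $|\nu+1|\ge1/8$ we have $|d_j|\le C^j/(j!)^2$. Put
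$$W(\nu)=(2\nu+2)\sum_{j\ge0}d_j(\nu)(\gamma B)(\nu+j).$$
Only the terms $j=0,2$ of the sum have double poles at $-1$. Their leading coefficients are $B(-1)/2\pi$ and $-B(1)/2\pi$, which cancel. So $W$ is holomorphic in $\Pi$.

Let $c_0<c<c_1$. Since $\beta>1$, we have $\sum_jC^j(j!)^{-2}m_{c_1}(\xi+j)\le C'm_c(\xi)$. Hence
$$|W(\nu)|\le C\|B\|(1+|\nu|)^{-1}m_c(\xi).$$
By the Paley–Wiener and Plancherel theorems for the Mellin transform,
$$W(\nu)=\int_0^\infty w(r)r^{2\nu+2}dr,\qquad \int_0^\infty|w|^2r^{4\xi+5}dr\le C\|B\|^2m_c(\xi)^2,\quad\xi>-5/4.$$
Letting $\xi\to-5/4$ bounds $w$ in $L^2$. Taking $\theta\xi=cs^\beta$ bounds $\int_s^\infty|w|^2$ by $C\|B\|^2e^{-2cs^\beta}$ for $s\ge1$. Thus $v(r)=\int_r^\infty w$ satisfies $\|v\|\le C\|B\|$.

For $\xi>0$ we have $\int vr^{2\nu+1}dr=\sum_jd_j(\nu)(\gamma B)(\nu+j)$. The power series of the functions $u_{\nu+j}^2$ form the triangular system inverse to Gegenbauer's expansion. Their coefficients obey the same bounds as the $d_j$, so the resulting double series converges absolutely. It gives $\int vu_\nu^2r\,dr=\gamma B$, that is, $b^0=B$. ∎

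*5.3. Estimate of the nonlinear terms.* The next lemma shows that the nonlinear terms correspond to a faster decay than that of $v$.

**Lemma 5.2.** *If $\|v\|$ is small, then on $\Pi'$*
$$|A-1|\le C\|v\|,\qquad |b/A-b^0|\le C\|v\|^2\Omega_1.\tag{5.6}$$

*Proof.* We use the variable phase method [Ca]. The function $\mathcal A(r)\big(u_\nu-\frac{K(r)}{2\nu}u_{-\nu}\big)$ solves (5.1) if
$$K'=rv\Big(u_\nu-\frac K{2\nu}u_{-\nu}\Big)^2,\qquad \frac{\mathcal A'}{\mathcal A}=\frac{rv}{2\nu}u_{-\nu}\Big(u_\nu-\frac K{2\nu}u_{-\nu}\Big).\tag{5.7}$$
We take $\mathcal A(0)=1$ and solve the first equation in the form
$$K=K_0+\int_0^rsv\Big(-\frac{\mathcal J_\nu\mathcal J_{-\nu}}\nu K+\frac{s^{-2\nu}\mathcal J_{-\nu}^2}{4\nu^2}K^2\Big)ds,\tag{5.8}$$
where
$$(2\nu+2)K_0(r)=v\mathcal J_\nu^2r^{2\nu+2}-\int_0^r(v\mathcal J_\nu^2)'s^{2\nu+2}ds.$$
Integration by parts and analytic continuation give $K_0(\infty)=\gamma b^0$.

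Put $\mu(r)=r^{2\xi+1}$ for $r\le1$, and $\mu(r)=\max_{1\le s\le r}s^{2\xi}e^{-s^\beta/2}$ for $r>1$. Uniformly in $\xi>-5/4$,
$$r^{-2\xi}\mu(r)\le(1+r)^3,\qquad\int_0^rse^{-s}\mu\,ds\le C\mu(r),\qquad\int_0^\infty se^{-s-s^\beta/2}\mu\,ds\le Cm_1(\xi).\tag{5.9}$$

We claim that $|K_0|\le C\|v\||\nu|^{-1}\mu$ on $\Pi'$. This follows from (5.5) and the Cauchy–Schwarz inequality, except for the term $\int_0^rv's^{2\nu+2}ds$ with $r\le1$ and $\xi<-1$. Write that term as $\int_0^\infty-\int_r^\infty$ and use both parts of $\|v\|$. It is at most $C\|v\|(1+|\log r|)\le C\|v\|\mu(r)$, as required.

Since $c_0>1/2$ and $\beta>1$, (5.5) and (5.9) show that the right-hand side of (5.8) is a contraction on the set $|K|\le2C\|v\||\nu|^{-1}\mu$. On this set its integrand is bounded by
$$C\|v\|^2|\nu|^{-2}se^{-s-s^\beta/2}\mu(s).$$
Therefore
$$|K(\infty)-\gamma b^0|\le C\|v\|^2|\nu|^{-2}m_1(\xi),\qquad |\mathcal A(\infty)-1|\le C\|v\|.$$

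For $\xi>0$ the solution just constructed is $2^\nu\Gamma(\nu+1)\phi_\nu$. The identity $Y_\nu=J_\nu\cot\pi\nu-J_{-\nu}/\sin\pi\nu$ gives $\mathcal A(\infty)=A$ and $K(\infty)=\gamma b/A$. These equalities extend to $\Pi'$ by analyticity, and (5.6) follows. ∎

*5.4. Choice of the potentials.* Put
$$\mathcal N(\nu)=\frac{(\nu-\nu_0)\Gamma(\theta\nu+3)}{(\nu+1)^2\gamma(\nu)},\qquad\text{where}\quad \frac{1+\nu_0}{1-\nu_0}=\frac{\Gamma(3+\theta)}{64\,\Gamma(3-\theta)}.$$
Then $-3/4<\nu_0<-1/4$ and $\mathcal N(-1)=-\mathcal N(1)$. By Stirling's formula,
$$\Omega_1\le C|\mathcal N|\quad\text{on the discs }|\nu-n|\le1/8,\quad n\ge-1.\tag{5.10}$$

Let $\mathcal E$ be the space of entire functions with norm $\sup|\eta(\nu)|e^{-\omega|\operatorname{Im}\nu|}$. We claim that the maps
$$\eta\mapsto\mathcal N\eta\in X_{c_1},\qquad \sigma\mapsto\mathcal N^2\sigma\in X_1\tag{5.11}$$
are bounded on $\mathcal E$. Rotating the contour in Euler's integral gives
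$$|\Gamma(z)|e^{t|\operatorname{Im}z|}\le\Gamma(\operatorname{Re}z)(\cos t)^{-\operatorname{Re}z},\qquad\operatorname{Re}z>0,\quad 0\le t<\pi/2.$$
The first assertion follows by taking $t$ slightly larger than $\omega/\theta$. For the second, Stirling's formula gives
$$|(\nu+1)^2\gamma\mathcal N^2|\le C^{\xi+2}(1+|\nu|)^C|\Gamma((\theta-1)\nu+3)|^2.$$
The same inequality for $\Gamma$ then applies, since $\omega<\pi(\theta-1)$. The resulting bound is $O(m_1(\xi))$, since $2(\theta-1)<\theta$.

Take $\eta,\sigma\in\mathcal E$ with $\eta(-1)=-\eta(1)$, a function $S\in X_1^0$, and a small $\lambda\in\mathbb C$. Let $v_\pm$ be the potentials of Lemma 5.1 with
$$b^0_\pm=\pm\lambda\mathcal N\eta+\lambda^2S.\tag{5.12}$$
With $F$ as in (5.3), define
$$Z=\lambda^{-2}b_+b_-+\mathcal N^2\sigma,\qquad Y=\lambda^{-2}F+2Z\cot\pi\nu.\tag{5.13}$$
Both expressions are holomorphic at $\lambda=0$, because the linear part of $F$ in $(v_+,v_-)$ is $b_+^0+b_-^0=2\lambda^2S$.

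If $Y\equiv0$ and $\lambda\ne0$, then (5.3) holds, since $\cot\pi\nu$ vanishes at half-integers. So it suffices to solve $Y\equiv0$.

On $\Pi'$ we have
$$Y=\lambda^{-2}A_+A_-\Big(\frac{b_+}{A_+}+\frac{b_-}{A_-}\Big)+2\mathcal N^2\sigma\cot\pi\nu.$$
By (5.6), (5.11) and (5.12), $Y=O(\Omega_1)$ there, locally uniformly in the parameters. Hence $Y\in X_1$ as soon as
$$Z(n)=0,\qquad n=-1,0,1,\dots\tag{5.14}$$

Below we use the following consequence of Cauchy's estimates. A locally bounded map into $\ell^\infty$ or $X_1$ is holomorphic if its point evaluations are holomorphic.

*5.5. Solution of (5.14).* By (5.6), (5.10) and the maximum principle, $|b_\pm(n)|\le C|\lambda\mathcal N(n)|$. So the sequence $(Z(n)/\mathcal N(n)^2)_{n\ge-1}$ is a holomorphic $\ell^\infty$-valued function of the parameters. At $\lambda=0$ we have $Z=\mathcal N^2(\sigma-\eta^2)$.

Put
$$\epsilon(\nu)=\cos\frac{\pi\nu}2-\sin\frac{\pi\nu}2.$$
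Then $1-\epsilon^2=\sin\pi\nu$ and $\epsilon(-1)=-\epsilon(1)=1$. Thus $(\eta,\sigma)=(\epsilon,1)$ solves (5.14) at $\lambda=0$.

To invert the linearization at this point, set
$$q_n(\nu)=(-1)^n\,\frac{\epsilon(n)-\epsilon(\nu)}{\pi(\nu-n)}\cdot\frac{\sin\delta(\nu-n)}{\delta(\nu-n)}.$$
These entire functions satisfy $|q_n(\nu)|\le Ce^{\omega|\operatorname{Im}\nu|}(1+|\nu-n|)^{-2}$. Since $\epsilon(n)^2-\epsilon(\nu)^2=\sin\pi\nu$, the function $(\epsilon(n)+\epsilon)q_n$ equals $1$ at $n$ and $0$ at all other integers.

For $e=(e_n)_{n\ge-1}\in\ell^\infty$ define
$$\eta[e]=-\tfrac12\sum_ne_nq_n+c(e),\qquad\sigma[e]=\sum_ne_n\epsilon(n)q_n+2c(e)\epsilon.$$
Here the constant $c(e)$ is chosen so that $\eta[e](-1)=-\eta[e](1)$. These are bounded linear maps into $\mathcal E$, and
$$(\sigma[e]-2\epsilon\,\eta[e])(n)=e_n,\qquad n\ge-1.$$

One more parameter will be needed. Put
$$\eta^*=\epsilon\sin\delta\nu+\sin\delta,\qquad\sigma^*=2\sin\delta\nu+2\epsilon\sin\delta.$$
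Then $\eta^*(-1)=-\eta^*(1)$ and $\sigma^*-2\epsilon\eta^*=2\sin\delta\nu\,\sin\pi\nu$. We take
$$\eta=\epsilon+t\eta^*+\eta[e],\qquad\sigma=1+t\sigma^*+\sigma[e],\qquad t\in\mathbb C.$$

At $\lambda=0$, equations (5.14) become $e_n=(t\eta^*+\eta[e])(n)^2$. The implicit function theorem therefore applies near $\lambda=t=0$, $e=0$, $S=S_0$, for any $S_0\in X_1^0$. It gives a holomorphic solution $e=e(\lambda,t,S)$ of (5.14). Moreover, $e(0,t,S)$ is independent of $S$ and is $O(t^2)$.

*5.6. Solution of $Y\equiv0$.* After this substitution, $Y(\lambda,t,S)$ is holomorphic with values in $X_1$. The limit of $\lambda^{-2}F$ as $\lambda\to0$ is $2S$ plus a term quadratic in $\eta$. Hence
$$Y(0,t,S)=2S+Y_0(t),$$
where $Y_0(t)\in X_1$ does not depend on $S$.

By (5.4), $F(-1)=(1+O(\lambda))F(1)$. So $\Lambda$ annihilates the limit of $\lambda^{-2}F$. At $\lambda=0$ we also have
$$\sigma-\eta^2=(1+2t\sin\delta\nu)\sin\pi\nu+O(t^2)\quad\text{locally uniformly in }\nu,$$
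where the remainder vanishes at $\nu=\pm1$. Since $\mathcal N(-1)^2=\mathcal N(1)^2$, it follows that
$$\Lambda(Y_0(t))=-8t\,\mathcal N(1)^2\sin\delta+O(t^2).$$

Thus $S_0=-Y_0(0)/2$ belongs to $X_1^0$, and $Y(0,0,S_0)=0$. The derivative of $Y$ in $(t,S)$ at this point is an isomorphism $\mathbb C\times X_1^0\to X_1$. The implicit function theorem gives $t(\lambda),S(\lambda)$ with $Y\equiv0$ for small $\lambda$.

All our maps commute with complex conjugation. By uniqueness in the implicit function theorem, $v_\pm$ are real for real $\lambda$. They are continuous, satisfy $|v_\pm|\le C|\lambda|e^{-r^\beta/2}$, and for $\lambda\ne0$ satisfy (5.3).

Finally, $b^0_+-b^0_-=2\lambda\mathcal N\eta\ne0$ for small $\lambda\neq0$, so $v_+\ne v_-$. Distinct central potentials vanishing at infinity are not translates of each other. Theorem 2.2 is proved.

## 6. Proof of Theorem 2.3

We use $a,b,A,\gamma$ as in Subsection 5.1, now only for $\xi>0$, where no differentiability of $v$ is needed. Fix $\theta$ with $2/\beta<\theta<1$.

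For $\nu\in\Pi'$ with $\xi\ge1$, the function $y=2^\nu\Gamma(\nu+1)r^{-\nu}\phi_\nu$ satisfies
$$y(r)=\mathcal J_\nu(r)+\frac1{2\nu}\int_0^r\big[\mathcal J_\nu(r)\mathcal J_{-\nu}(s)-(s/r)^{2\nu}\mathcal J_{-\nu}(r)\mathcal J_\nu(s)\big]sv(s)y(s)\,ds.$$
By (5.5) and Gronwall's inequality, $|y|\le Ce^{Cr}$. Therefore
$$A=1+\frac1{2\nu}\int_0^\infty rv\mathcal J_{-\nu}y\,dr=1+O(|\nu|^{-1}),\qquad \gamma b=\int_0^\infty r^{2\nu+1}v\mathcal J_\nu y\,dr=O(\xi^{\theta\xi}).\tag{6.1}$$
By the maximum principle, the last estimate holds throughout $\xi\ge2$ after a slight increase of $\theta$.

By (5.2) and (6.1), $|f_\ell|$ is comparable to $|b(\ell+\frac12)|$ for large $\ell$. So the amplitudes $f_1,f_2$ of $v_1,v_2$ are entire in $z=kl$, of order at most $1/(2-\theta)<1$. Their Legendre coefficients satisfy $\operatorname{Im}f_\ell=|f_\ell|^2$. The argument of Subsection 4.2, without the parameters $\vartheta,\vartheta'$, leaves three cases.

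(1) If $f_2=f_1$, we apply Theorem A.

(2) Suppose that both amplitudes have order zero. Then $\gamma b_j$ decays faster than every exponential along the half-integers. Lemma 4.0 gives $b_j\equiv0$. So $f_1=f_2=0$, and Theorem A applies.

(3) Suppose that $f_2=-\bar f_1$. By (5.3), the function
$$\Phi=\gamma\big[(a_1b_2+a_2b_1)\tan\pi\nu+2b_1b_2\big]=\gamma\,(A_1b_2+A_2b_1)\tan\pi\nu$$
is holomorphic for $\xi>0$. By (6.1) and the maximum principle, it satisfies the growth condition of Lemma 4.0. At the integers,
$$\Phi(n)=2(\gamma b_1b_2)(n)=O(C^nn^{(2\theta-2)n}).$$
Hence $\Phi\equiv0$, and $\gamma^2b_1b_2$ vanishes at the positive integers. Since $2\theta<2$, Lemma 4.0 applies to this function too. Thus $b_1\equiv0$ or $b_2\equiv0$. Again $f_1=f_2=0$, and Theorem A completes the proof.
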